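\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\fdes}{fdes}
\DeclareMathOperator{\fexc}{fexc}
\newcommand{\B}{\mathcal B^{(r)}_{n,k}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[The Ehrhart series of multi-hypersimplices]
{A short bijective proof of the flag formulas for the Ehrhart series
of multi-hypersimplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Josuat-Verg\`es gave two formulas for the Ehrhart series of the
half-open slices of the cube $[0,r]^n$, in terms of flag excedances and flag
descents of colored permutations. The case $r=1$ is a conjecture of Stanley,
proved by Li. We prove both formulas, for all $r$, by one explicit bijection
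between colored permutations cut into increasing pieces and the lattice points
of a dilated cube. The proof is elementary and self-contained.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n,r\ge1$. For $1\le k\le rn$, the half-open
\emph{multi-hypersimplex} is
\[
 \B=\{v\in[0,r]^n:\ k-1\le v_1+\dots+v_n<k\},
\]
where the last inequality is replaced by $\le$ when $k=rn$. Its Ehrhart
polynomial $E(\B,t)$ is the polynomial equal to $\#(t\B\cap\mathbb Z^n)$ for all
integers $t\ge1$. Put
\[
 E^*(\B,z)=(1-z)^{n+1}\sum_{t\ge0}E(\B,t)\,z^t .
\]

A \emph{colored permutation} is a word $\pi=(\sigma_1,c_1)\cdots(\sigma_n,c_n)$,
where $\sigma$ is a permutation of $\{1,\dots,n\}$ and $c_i\in\{0,\dots,r-1\}$.
The letter in position $i$ has \emph{value} $\sigma_i$ and \emph{color} $c_i$.
We call it \emph{plain} if $c_i=0$ and \emph{colored} otherwise. Its
\emph{weight} is $r$ if it is plain and $\sigma_i>i$, and is $c_i$ in all other
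cases. The flag excedance number $\fexc\pi$ is the sum of the weights.

There are two orders on letters. The order $<$ sorts them by increasing color,
and $<^*$ sorts them by decreasing color. Both break ties by increasing value.
Let $\des\pi$ and $\des^*\pi$ be the numbers of descents of the word $\pi$ in
these two orders. The flag descent numbers are
\[
 \fdes\pi=r\des\pi+c_n,\qquad \fdes^*\pi=r\des^*\pi+c_1 .
\]

\begin{theorem}[Han and Josuat-Verg\`es \cite{HJV}]\label{main}
For $1\le k\le rn$,
\[
 E^*(\B,z)=\sum_{\fexc\pi=rn-k}z^{\lceil(\fdes\pi)/r\rceil}
          =\sum_{\fexc\pi=rn-k}z^{\lceil(\fdes^*\pi)/r\rceil}.
\]
\end{theorem}

These are the two main results of \cite{HJV}, Theorems 4.5 and 4.6 in the 2014
arXiv version.

\subsection*{Previous proofs}
The case $r=1$ was conjectured by Stanley, and Li \cite{Li} proved it in two
ways. Her shorter proof computes a generating function for lattice points and
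compares it with a formula of Foata and Han \cite{FH08} for the joint
distribution of excedances and descents. Her other proof constructs and analyzes
a shelling of a unimodular triangulation.

For general $r$, the only proof I know is that of \cite{HJV}. It decomposes
$[0,r)^n$ into half-open simplices and passes to $[0,r]^n$ face by face. It
evaluates the resulting series by a recoloring bijection, the Robinson--Schensted
correspondence and the Cauchy identity. A Laplace transform then matches the
result with the Foata--Han generating function for $(\fexc,\fdes^*)$
\cite{FH11}. That formula is quoted, and rests on the decrease value theorem
\cite{FH07}. Finally, a separate involution exchanges the two descent statistics.

Hyatt \cite{Hy}, extending work of Shareshian and Wachs \cite{SW}, obtained the
required generating function from quasisymmetric functions. The type~C analogue
of Abram and Bastidas \cite{AB} is again proved by quoting a Foata--Han formula.
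The work of Kim \cite{Kim} and Jiang \cite{Ji} concerns a different formula, for
closed hypersimplices.

\subsection*{What is new}
We replace all the steps of \cite{HJV}, including the quoted generating
function, by one bijection. Fix either of the two orders and an integer $t\ge1$.
A \emph{splitting} is a colored permutation $\pi$ together with a factorization
\[
 \pi=U_0\,C_1\,U_1\,C_2\cdots C_t\,U_t
\]
into increasing, possibly empty, words, where the $U_h$ consist of plain letters
and the $C_h$ of colored letters.

\begin{theorem}\label{bij}
There is an explicit bijection from splittings to points
$x\in\{0,1,\dots,rt\}^n$ such that $\fexc\pi=0$ if $x=0$, and otherwise
\begin{equation}\label{slice}
 t\fexc\pi<x_1+\dots+x_n\le t(\fexc\pi+1).
\end{equation}
\end{theorem}

The construction is the same for both orders, so the two formulas are proved
together. It needs no triangulation, no symmetric functions, and no prior result
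on the distribution of excedances.

Several ideas are borrowed, although no result is. Counting with bars is
classical; see \cite{GS}. Step~1 below is a form of the modified descent set DEX
of \cite{SW,Hy}. Step~2 is a form of Foata's first fundamental transformation on
words \cite[Chapter~10]{Lo}, versions of which also appear in \cite{FH07,Li}. It
produces essentially the ``banners'' of \cite{SW,Hy}, without passing through
necklaces and Lyndon words. Step~3 is a discrete version of Stanley's map
\cite{St}.

\section{Theorem \ref{bij} implies Theorem \ref{main}}

Write $d(\pi)$ for the exponent in Theorem~\ref{main} that belongs to the chosen
order. Thus
\[
 d(\pi)=\des\pi+[c_n>0]\ \text{ for }<,\qquad
 d(\pi)=\des^*\pi+[c_1>0]\ \text{ for }<^*,
\]
where $[P]$ is $1$ if $P$ holds and $0$ otherwise. Note that $0\le d(\pi)\le n$.

\begin{lemma}\label{count}
\textup{(a)} A colored permutation $\pi$ has $\binom{n+t-d(\pi)}{n}$ splittings.

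\textup{(b)} A splitting is determined by the color of each value and the factor
containing it. There are $(rt+1)^n$ splittings in all.
\end{lemma}

\begin{proof}
(a) In the order $<$, plain letters precede colored ones. So a splitting is a
way to cut $\pi$ by $t$ bars into increasing pieces
$U_0C_1\mid U_1C_2\mid\dots\mid U_t$, the last of which has no colored letter.
This requires exactly that there be a bar at each descent, and a bar at the end
if $c_n>0$. The other $t-d(\pi)$ bars are distributed freely among the $n+1$
gaps. For $<^*$, argue in the same way with the pieces
$U_0\mid C_1U_1\mid\dots\mid C_tU_t$; now a bar is required at the beginning if
$c_1>0$.

(b) Each value is put either in one of the $t+1$ words $U_h$, or in one of the
$t$ words $C_h$ with one of $r-1$ colors. This gives $rt+1$ choices per value.
Each word is then sorted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
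Put $e=rn-k$. The substitution $x_i=rt-v_i$ turns the lattice points of $t\B$
into the points $x\in\{0,\dots,rt\}^n$ with $te<\sum x_i\le t(e+1)$, together
with $x=0$ when $e=0$. By Theorem~\ref{bij}, these points correspond to the
splittings with $\fexc\pi=e$. Lemma~\ref{count}(a) gives
\[
 E(\B,t)=\sum_{\fexc\pi=e}\binom{n+t-d(\pi)}{n}
\]
for all $t\ge1$, and hence as polynomials in $t$. The theorem follows, since
$\sum_{t\ge0}\binom{n+t-d}{n}z^t=z^d/(1-z)^{n+1}$ for $0\le d\le n$.
\end{proof}

\section{Proof of Theorem \ref{bij}}

We turn the letters of a splitting into the arrows of a directed graph, walk
along all the arrows, and record one coordinate for each arrow.

\step{Step 1: the graph.}
Along an increasing plain factor of $\pi$, the difference $\sigma_i-i$ weakly
increases. Hence $U_h=N_hE_{h+1}$, where the letters of $N_h$ have weight $0$
and those of $E_{h+1}$ have weight $r$. The word $E_{t+1}$ is empty because
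$\sigma_n\le n$. So we can regroup the splitting as
\[
 \pi=N_0\,S_1\cdots S_t,\qquad S_h=E_hC_hN_h .
\]
Let $f$ be the length of $N_0$. Its letters satisfy $\sigma_i\le i$, so their
values are $1,\dots,f$. For $f<i\le n$, put $\ell(i)=h$ if position $i$ lies in
$S_h$. The function $\ell$ is weakly increasing.

On the vertex set $\{1,\dots,t\}$, draw an arrow
\[
 \ell(\sigma_i)\longrightarrow\ell(i)\qquad\text{for each }i>f,
\]
and give it the value and the weight of the letter in position $i$. Loops and
parallel arrows are allowed. The arrows entering $h$ are the letters of $S_h$.
The arrows leaving $h$ are those with values in $\ell^{-1}(h)$. There are
$|S_h|$ of each, so the graph is \emph{balanced}: in-degree equals out-degree at
every vertex. Moreover:
\begin{itemize}
\item[(A)] An arrow $a\to b$ has $a\le b$ if its weight is $0$, and $a\ge b$ if
its weight is $r$.
\item[(B)] The arrow of least value leaving a vertex $h$ is not a loop of weight
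$r$.
\end{itemize}
Statement (A) holds because $\ell$ is weakly increasing. For (B), a loop of
weight $r$ at $h$ has $i<\sigma_i$ with both numbers in $\ell^{-1}(h)$, so its
value $\sigma_i$ is not the least.

\step{Step 2: the tours.}
For $h=t,t-1,\dots,1$ in turn, form a possibly empty \emph{tour} $T_h$ by the
following rule.
\begin{quote}
Start at $h$. As long as possible, leave the current vertex by the unused arrow
of largest value.
\end{quote}
Suppose that, when $T_h$ begins, the unused arrows form a balanced graph on
$\{1,\dots,h\}$. This is true for $h=t$. In a balanced graph such a walk can get
stuck only at its starting point. So $T_h$ ends at $h$, uses all remaining
arrows at $h$, and leaves a balanced graph on $\{1,\dots,h-1\}$. By induction,
each $T_h$ is a closed walk through vertices $\le h$, and together the tours use
every arrow exactly once. Furthermore:
\begin{itemize}
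\item[(C)] The last arrow of a nonempty tour $T_h$ has weight less than $r$.
\end{itemize}
Indeed, this arrow goes from some $a\le h$ to $h$. If it had weight $r$, it
would be a loop by (A). It would then be the last arrow leaving $h$ to be used,
and so the one of least value. This contradicts (B).

\step{Step 3: the lattice point.}
Let $q=n-f$ be the number of arrows. If $q=0$, then $\pi=U_0=N_0$ and
$\fexc\pi=0$, and we put $x=0$.

Otherwise, list the arrows in the order $T_1T_2\cdots T_t$, each tour being read
as it was walked. Let the $s$th arrow leave the vertex $a_s$ and have weight
$w_s$, and put $a_{q+1}=t+1$. Define
\[
 x_s=t\,w_s+a_{s+1}-a_s\quad(1\le s\le q),\qquad x_{q+1}=\dots=x_n=0 .
\]

If the $s$th arrow is not the last of its tour, it ends at $a_{s+1}$ and (A)
applies. If it is the last of $T_h$, then $a_s\le h<a_{s+1}$, and $w_s<r$ by
(C). In both cases,
\[
 w_s=0\ \Rightarrow\ a_{s+1}\ge a_s,\qquad w_s=r\ \Rightarrow\ a_{s+1}\le a_s .
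\]
Since $|a_{s+1}-a_s|\le t$ and $0\le w_s\le r$, it follows that
$0\le x_s\le rt$.

For $1\le s\le q$, telescoping gives
\begin{equation}\label{tele}
 x_s+\dots+x_n=t\,(w_s+\dots+w_q)+(t+1-a_s),\qquad 1\le t+1-a_s\le t .
\end{equation}
The letters of $N_0$ have weight $0$, so $w_1+\dots+w_q=\fexc\pi$. The case
$s=1$ of \eqref{tele} is therefore \eqref{slice}.

\step{Step 4: the map is a bijection.}
By Lemma~\ref{count}(b), there are as many splittings as points of
$\{0,\dots,rt\}^n$. So it suffices to recover a splitting from its image $x$.
\begin{enumerate}
\item If $q>0$, then $x_q>0$ by \eqref{tele}. Thus $q$ is the index of the last
nonzero coordinate of $x$, or $0$ if $x=0$. This gives $f$. The values
$1,\dots,f$ are plain and lie in $U_0$.
\item By \eqref{tele}, dividing the sums $x_s+\dots+x_n$ by $t$, with remainders
in $\{1,\dots,t\}$, gives all the $a_s$ and $w_s$.
\item The tour $T_h$ starts at $h$ and visits only vertices $\le h$. So the
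nonempty tours begin exactly at the strict left-to-right maxima of
$a_1\cdots a_q$. This gives the tours. As they are closed walks, it also gives
the endpoint of every arrow.
\item The out-degrees are the lengths $|S_h|$, so they give $\ell$. By the rule
of Step~2, the arrows leaving $h$, taken as they occur in $T_tT_{t-1}\cdots T_1$,
have as values the elements of $\ell^{-1}(h)$ in decreasing order. This gives
the value of every arrow.
\item An arrow of weight $w$ entering $h$ is a letter of $S_h=E_hC_hN_h$. It is
a plain letter of $U_{h-1}$ if $w=r$, a plain letter of $U_h$ if $w=0$, and a
letter of color $w$ in $C_h$ otherwise.
\end{enumerate}
We now know the color of each value and the factor containing it, and hence the
splitting. This proves Theorem~\ref{bij}, and with it Theorem~\ref{main}. \qed

\section{An example}

Take $n=8$, $r=2$, $t=3$, and mark color $1$ by an overline. Consider
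$\pi=1\,4\,\bar2\,5\,7\,3\,\bar8\,6$ with the splitting
\[
 U_0=1\,4,\quad C_1=\bar2,\quad U_1=5\,7,\quad C_2=\varnothing,\quad
 U_2=3,\quad C_3=\bar8,\quad U_3=6 .
\]
Then $N_0=1$, $S_1=4\,\bar2$, $S_2=5\,7\,3$ and $S_3=\bar8\,6$. The function
$\ell$ equals $1$ on $\{2,3\}$, $2$ on $\{4,5,6\}$, and $3$ on $\{7,8\}$. The
tours and coordinates are as follows.
\[
\begin{array}{c|c|ccc|ccc}
 & T_1 & & T_2 & & & T_3 & \\ \hline
\text{value} & 2 & 5 & 4 & 3 & 8 & 7 & 6\\
\text{arrow} & 1\to1 & 2\to2 & 2\to1 & 1\to2 & 3\to3 & 3\to2 & 2\to3\\
w_s & 1 & 2 & 2 & 0 & 1 & 2 & 0\\
x_s & 4 & 6 & 5 & 2 & 3 & 5 & 2
\end{array}
\]
So $x=(4,6,5,2,3,5,2,0)$. Here $\fexc\pi=8$ and $\sum x_s=27$, in agreement with
\eqref{slice}: $3\cdot8<27\le3\cdot9$.

\begin{thebibliography}{99}

\bibitem{AB} A.~Abram and J.~Bastidas,
\emph{The $h^*$-polynomials of type C hypersimplices}, arXiv:2504.03898.

\bibitem{FH07} D.~Foata and G.-N.~Han,
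\emph{Decreases and descents in words},
S\'em. Lothar. Combin. \textbf{58} (2007), Article B58a.

\bibitem{FH08} D.~Foata and G.-N.~Han,
\emph{Fix-Mahonian calculus III: a quadruple distribution},
Monatsh. Math. \textbf{154} (2008), 177--197.

\bibitem{FH11} D.~Foata and G.-N.~Han,
\emph{The decrease value theorem with an application to permutation statistics},
Adv. in Appl. Math. \textbf{46} (2011), 296--311.

\bibitem{GS} I.~Gessel and R.~P.~Stanley,
\emph{Stirling polynomials},
J. Combin. Theory Ser. A \textbf{24} (1978), 24--33.

\bibitem{HJV} G.-N.~Han and M.~Josuat-Verg\`es,
\emph{Flag statistics from the Ehrhart $h^*$-polynomial of multi-hypersimplices},
Electron. J. Combin. \textbf{23}(1) (2016), P1.55; arXiv:1405.5475.

\bibitem{Hy} M.~Hyatt,
\emph{Eulerian quasisymmetric functions for the type B Coxeter group and other
wreath product groups},
Adv. in Appl. Math. \textbf{48} (2012), 465--505; arXiv:1007.0459.

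\bibitem{Ji} Y.~Jiang,
\emph{A flag refinement of the $h^*$-formula for the hypersimplices},
arXiv:2610.07451.

\bibitem{Kim} D.~Kim,
\emph{A combinatorial formula for the Ehrhart $h^*$-vector of the hypersimplex},
J. Combin. Theory Ser. A \textbf{173} (2020), 105213.

\bibitem{Li} N.~Li,
\emph{Ehrhart $h^*$-vectors of hypersimplices},
Discrete Comput. Geom. \textbf{48} (2012), 847--878; arXiv:1104.5292.

\bibitem{Lo} M.~Lothaire,
\emph{Combinatorics on Words}, Addison-Wesley, 1983.

\bibitem{SW} J.~Shareshian and M.~L.~Wachs,
\emph{Eulerian quasisymmetric functions},
Adv. Math. \textbf{225} (2010), 2921--2966; arXiv:0812.0764.

\bibitem{St} R.~P.~Stanley,
\emph{Eulerian partitions of a unit hypercube},
in Higher Combinatorics (M.~Aigner, ed.), Reidel, 1977, p.~49.

\end{thebibliography}

\end{document}
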